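\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\res}{\mathord{\restriction}}
\newcommand{\Ord}{\mathrm{Ord}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\Hull}{Hull}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Killing the GCH over a given model with a single real}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shelah--Woodin and Friedman--Golshani violated the GCH by adding one real to a ground model built for that purpose. We show that the ground model can be prescribed. If $W$ is any model of GCH with $\lambda$ measurable cardinals, a core model for example, then one can force a real $R$ such that $W[R]$ has the cofinalities of $W$ and satisfies $2^{\aleph_0}\geq\lambda$. Below an inaccessible limit of measurable cardinals, one real can violate the GCH at all regular cardinals, by any prescribed amount. The argument includes a proof of Jensen's coding theorem that uses no fine structure and no assumption about $0^\#$.
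\end{abstract}

\maketitle

\section{Introduction}

Shelah and Woodin \cite{SW} showed that one real can destroy CH without changing cofinalities. Friedman and Golshani \cite{FG} then produced a pair $W\subseteq W[R]$ with the same cardinals in which the GCH holds in $W$ and fails everywhere in $W[R]$. In these constructions the ground model is made to order. In \cite{FG} the sets that violate the GCH are added first and are then hidden in a Prikry sequence that is placed in $W$. The real is only the key.

This leaves open whether a real can kill the GCH over a model that has nothing hidden in it. The model $L[R]$ always satisfies CH. Must the same be true of $K[R]$, if $K$ is a fine structural model with many measurable cardinals and cardinals are preserved? We show that it need not be, and that the ground model can be arbitrary.

\begin{theorem}\label{main}
Let $W$ be a countable transitive model of $\mathrm{ZFC}+\mathrm{GCH}$, let $\lambda$ be an infinite cardinal of $W$, and suppose that $W$ has at least $\lambda$ measurable cardinals. Then some class generic extension of $W$ contains a real $R$ such that:

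$(a)$ $W[R]$ is a model of ZFC with the same cofinalities as $W$,

$(b)$ $2^{\aleph_0}\geq\lambda$ holds in $W[R]$.
\end{theorem}

The number of measurable cardinals cannot in general be reduced. Golshani, Schindler and Sorouri \cite{GSS} prove that if $W=L[A]$ satisfies GCH, $W[R]$ has the same cardinals, and $2^{\aleph_0}\geq\lambda\geq\aleph_2$ in $W[R]$, then $W$ has an inner model with $\lambda$ measurable cardinals. The exception is $\lambda=\eta^+$ with $\cf\eta=\omega$, where one gets $\eta$ of them, and there $2^{\aleph_0}\geq\eta$ already implies $2^{\aleph_0}\geq\lambda$.

As in \cite{SW} and \cite{FG}, we store one bit at each measurable cardinal $\alpha$, but we store it in a different way. Either we force a Prikry point below $\alpha$, or we pass to the ultrapower at $\alpha$ and let $\alpha$ itself be the Prikry point. Whatever choices are made, the resulting model $M$ looks like a Prikry extension of $W$. So it satisfies GCH and can be coded by a real. A comparison of $M$ with $W$ then reveals the choices.

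The main work is to show that the coding forcing of $M$ does no harm to $W$, although $M$ has more cardinals than $W$ and lacks many of its sequences. For this we develop a version of Jensen's coding from scratch. The proofs of his theorem known to us either use fine structure \cite{BJW,Fr94} or assume that $0^\#$ does not exist \cite{Fr97,ShSt}. Ours does neither.

The method also treats all regular cardinals at once.

\begin{theorem}\label{global}
Let $W$ be a countable transitive model of $\mathrm{ZFC}+\mathrm{GCH}$ in which $\kappa$ is an inaccessible limit of measurable cardinals. Let $F:\kappa\to\kappa$ be in $W$, and put $W_\kappa=V_\kappa^W$. Then some class generic extension of $W$ contains a real $R$ such that:

$(a)$ $W_\kappa[R]$ is a model of ZFC with the same cofinalities as $W_\kappa$,

$(b)$ in $W_\kappa[R]$, $2^\gamma\geq F(\gamma)$ for every regular cardinal $\gamma$.
\end{theorem}

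Unlike the main theorem of \cite{FG}, this says nothing about singular strong limit cardinals. Its hypothesis is too weak for that, since a failure of the GCH at such a cardinal has the strength of $o(\kappa)=\kappa^{++}$ \cite{Gi}. We do not know whether stronger hypotheses allow these cardinals to be included over a given ground model.

\section{Proof of Theorem \ref{main}}

After adding a generic wellordering of the universe, which adds no sets, we may assume that $W=L[E_0]$, where $E_0\cap\omega=\emptyset$ and $L_\nu[E_0]=H(\nu)$ for all infinite cardinals $\nu$. Definitions may mention $E_0$ and parameters, and $W[R]$ is $L[E_0,R]$. From now on cardinals are infinite and limit cardinals are uncountable.

\subsection{Prikry products}

Work in $W$. Let $S$ be a set of measurable cardinals. For each $\alpha\in S$ suppose given a cardinal $\sigma_\alpha<\alpha$ with $S\cap\alpha\subseteq\sigma_\alpha$, and a normal measure $U_\alpha$ on $\alpha$. ``For most $\xi<\alpha$'' refers to $U_\alpha$.

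A \emph{stem} is a finite partial function $s$ on $S$ such that each $s(\alpha)$ is an inaccessible cardinal in $(\sigma_\alpha,\alpha)$. A condition $c\in\PP_S$ consists of a stem $s^c$ and, for $\alpha\in S\setminus\dom s^c$, sets $Y^c_\alpha\in U_\alpha$ of such cardinals. It is extended by shrinking these sets and by adding to the stem finitely many pairs $(\alpha,\xi)$ with $\xi\in Y_\alpha^c$. We write $s+(\alpha,\xi)$ and $c+(\alpha,\xi)$ for the result of adding one pair. An extension with the same stem is \emph{direct}. We identify the generic with the sequence $x=\langle x_\alpha:\alpha\in S\rangle$ that it adds.

Write $s\Vdash^*\varphi$ if some condition with stem $s$ forces $\varphi$. For regular $\mu$, let $N_\mu$ be the set of nice $\PP_{S\cap\delta}$-names for ordinals below $\delta$, as $\delta$ ranges below $\mu$. For infinite $\delta$ the forcing $\PP_{S\cap\delta}$ is $|\delta|$-centered and has size at most $2^{|\delta|}$, so $|N_\mu|\leq\mu$. A set $Z$ of stems is \emph{closed above $\mu$} if $t\in Z$ whenever $\alpha>\mu$ and $t+(\alpha,\xi)\in Z$ for most $\xi<\alpha$.

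The next lemma uses standard arguments, going back to Magidor \cite{Ma}; see also Fuchs \cite{Fu}.

\begin{lemma}\label{prikry}
Let $s$ be a stem.

$(a)$ Suppose that for most $\xi<\alpha$ we are given $c_\xi$ with stem $s+(\alpha,\xi)$. Then there is $c$ with stem $s$ such that $c+(\alpha,\xi)\leq c_\xi$ for all $\xi\in Y^c_\alpha$.

$(b)$ Let $Z$ be a set of stems extending $s$ which is closed above $\mu$, with $s\notin Z$. Then there is $c$ with stem $s$ such that no extension of $c$ whose new stem coordinates are all above $\mu$ has its stem in $Z$.

$(c)$ For each sentence $\varphi$, either $s\Vdash^*\varphi$ or $s\Vdash^*\neg\varphi$.

$(d)$ Let $\mu$ be regular. Suppose $s\Vdash^*\dot a<\mu$ and, if $\mu\in S\setminus\dom s$, also $s\Vdash^*\dot a<\dot x_\mu$. Then $s\Vdash^*\dot a=\dot b$ for some $\dot b\in N_\mu$.

$(e)$ $W[x]$ satisfies GCH and has the cofinalities of $W$.
\end{lemma}

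\begin{proof}
$(a)$ Above $\alpha$, intersect the sets of the $c_\xi$. Below $\alpha$ there are fewer than $\alpha$ possibilities, so most $c_\xi$ agree there.

$(b)$ For $\alpha>\mu$, let $Y^c_\alpha$ consist of those $\xi$ such that $t+(\alpha,\xi)\notin Z$ for every stem $t\supseteq s$ with $t\notin Z$ and $\dom t\setminus\dom s\subseteq\alpha$. There are fewer than $\alpha$ such $t$, so $Y_\alpha^c\in U_\alpha$. Now add the new coordinates of a stem in increasing order.

$(c)$ By $(a)$, the set of stems of conditions deciding $\varphi$ is closed above $0$. Such conditions are dense, so $(b)$ applies.

$(d)$ We may assume that the bounds on $\dot a$ are forced outright. As in $(c)$, it is enough to show that the stems $t\supseteq s$ satisfying the conclusion form a set closed above $0$. So let $t+(\alpha,\xi)\Vdash^*\dot a=\dot b_\xi$ for most $\xi$. If $\alpha>\mu$, then $\dot b_\xi$ is constant for most $\xi$. If $\alpha<\mu$, the mixed name $\dot b_{\dot x_\alpha}$ can be taken in $N_\mu$. If $\alpha=\mu$, we may take $\dot b_\xi$ to name an ordinal below $\xi$. Then it can be taken in $V_\xi$, and by normality it is constant for most $\xi$. In each case $(a)$ finishes the argument.

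$(e)$ Fix $c$ and a cardinal $\mu$. For each $\xi<\mu$ and each stem $t\supseteq s^c$ with no new coordinate above $\mu$, choose some $c_{t,\xi}$ with stem $t$. After shrinking $c$ above $\mu$, for each $\xi$ the conditions $c_{t,\xi}$ are predense below $c$.

If $\theta>\mu$ is regular, $\theta\notin S\setminus\dom s^c$ and $\dot f$ names a map $\mu\to\theta$, use $(d)$ to let $c_{t,\xi}$ bound $\dot f(\xi)$. This shows that $\theta$ stays regular. Using $(c)$ instead shows that every subset of $\mu$ lies in $W[x\res(\mu+1)]$. This is an extension by a $\mu$-centered forcing of size at most $\mu^+$, so $2^\mu=\mu^+$.
\end{proof}

\subsection{Coding}

In this subsection we work in a model $(M,E)$ of ZFC with $E\cap\omega=\emptyset$ and $L_\nu[E]=H(\nu)$ for all cardinals $\nu$. The outline is Jensen's \cite{BJW}, in the form given by Friedman \cite[Chapter 4]{Fr}. In particular we take from there the coding of each level into the levels below it, the nonstationary supports, and the use of collapsed Skolem hulls at limit stages. We replace the coding structures by \emph{certificates}, which Lemma \ref{unique} shows to be unique.

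\medskip
\emph{Blocks.} Consider sentences in the language with $\in$, one unary predicate, one constant, and further constants for ordinals. Code them by G\"odel pairing, so that for each cardinal $\nu$ the sentences mentioning only ordinals below $\nu$ are those with code below $\nu$.

A \emph{block at $\nu$} is a set $X\subseteq\nu$. It is \emph{readable} if it is the theory of a transitive structure $(N,\in,e,a,(\xi)_{\xi<\nu})$ all of whose elements are definable. In that case its \emph{width} $w_\nu(X)$ is $N\cap\Ord$. Its \emph{content} is $y(\nu)$ if $a$ is a pair $(z,y)$ with $y$ a function defined at $\nu$, and is empty otherwise. Unreadable blocks have width $1$ and empty content.

For $N=(L_\beta[e],\in,e)$, let $\Hull^N(\delta,z)$ be the set of elements definable in $N$ from $z$ and ordinals below $\delta$. We often use the following observation.
\begin{itemize}
\item[$(*)$] Let $X$ be the theory of $N$ with constant $z$ and the ordinals below $\nu$, and let $\delta\leq\nu$ be a cardinal of $N$. Then $X\cap\delta$ is readable and describes the collapse of $\Hull^N(\delta,z)$. If $\delta$ is in this hull, as it is when $\delta$ is a successor cardinal, then every ordinal of the hull below $(\delta^+)^N$ is less than $w_\delta(X\cap\delta)$.
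\end{itemize}

Let $t$ be a sequence of blocks at $\nu$. Its \emph{weight} $\|t\|$ is the ordinal sum of their widths. The block $t(k)$ \emph{covers} the ordinals in $[\|t\res k\|,\|t\res(k+1)\|)$. We say that $t$ \emph{sends $b$ to $Y$} if for all sufficiently large $k<\lh t$,
\[
Y=\bigcup\{y:(i,b\cap i,y)\text{ is in the content of }t(k')\text{ for some ordinal }i\text{ and }k'\geq k\}.
\]

\medskip
\emph{Strings and certificates.} A \emph{world} is a structure $N=(L_\beta[e],\in,e)$ which has no largest cardinal, and in which, for each successor cardinal $\gamma$, the level $L_\gamma[e]$ is $H(\gamma)$ and satisfies $\mathrm{ZFC}^-$ with the predicate $e$.

\begin{definition}\label{cert}
We define the following by recursion on the height of a world $N=(L_\beta[e],\in,e)$. Cardinals and successors are computed in $N$.

(1) A \emph{string at $\gamma$} in $N$ is a sequence $t\in N$ of fewer than $\gamma^+$ blocks at $\gamma$, such that each initial segment of $t$ of limit length, $t$ included, has in $N$ a certificate over $(\gamma,e\cap\gamma)$.

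(2) Write such a string as $t=t_0{}^\frown\langle X_1,\dots,X_m\rangle$, with $t_0$ empty or of limit length. If $t_0$ is empty, let $T$ be the theory of $L_\gamma[e]$ with constant $\emptyset$. Otherwise let $T$ be the theory of the world of the least certificate for $t_0$, with its least generator as the constant. In both cases the ordinals below $\gamma$ are named. Let $b^t$ be a canonical nonempty subset of $\gamma$ coding $(m,T)$. For successor cardinals $\delta<\gamma$ put
\[
g^t(\delta)=w_\delta(T\cap\delta)+w_\delta(X_1\cap\delta)+\dots+w_\delta(X_m\cap\delta).
\]

(3) A \emph{code for $N$ above $\nu$} is a sequence $\vec K=\langle K_\gamma\rangle$, indexed by the cardinals $\gamma\geq\nu$ of $N$, such that:
\begin{itemize}
\item[(C1)] $K_\gamma$ is a sequence of blocks at $\gamma$, of limit length and of weight $\gamma^+$, whose proper initial segments are strings in $N$;
\item[(C2)] $K_\gamma$ sends $\emptyset$ to $e\cap\gamma^+$, and sends $b^{K_{\gamma^+}\res k}$ to $K_{\gamma^+}(k)$ for each $k<\lh K_{\gamma^+}$;
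\item[(C3)] if $\gamma>\nu$ is a limit cardinal and $k<\lh K_\gamma$, then for all large successor cardinals $\delta<\gamma$, the block of $K_\delta$ covering $g^{K_\gamma\res k}(\delta)$ is $K_\gamma(k)\cap\delta$.
\end{itemize}

(4) The pair $(N,\vec K)$ is a \emph{certificate for $t$ over $(\nu,e\cap\nu)$} if $\vec K$ is a code for $N$ above $\nu$, $K_\nu=t$, and $N=\Hull^N(\nu,z)$ for some $z$. Such a $z$ is a \emph{generator}.
\end{definition}

Widths, contents and the property of being a certificate are absolute for worlds and for transitive models of $\mathrm{ZFC}^-$. Different initial segments of one string have different sets $b^t$, because $T$ determines $\|t_0\|$.

\begin{lemma}\label{unique}
Let $\vec K$ and $\vec K'$ be codes above $\nu$ for worlds $N=L_\beta[e]$ and $N'=L_{\beta'}[e']$. Suppose $e\cap\nu=e'\cap\nu$ and $K_\nu=K'_\nu$. Then $(N,\vec K)=(N',\vec K')$, or $N\in N'$, or $N'\in N$. Consequently a sequence has at most one certificate over a given pair $(\nu,e\cap\nu)$.
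\end{lemma}

\begin{proof}
We use induction on the natural sum of $\beta$ and $\beta'$. First note:
\begin{itemize}
\item[$(**)$] if $(N',\vec K')$ is a certificate, then $N'\notin N$.
\end{itemize}
Otherwise $N$ would see that $N'$ has size $\nu$, whereas $(\nu^+)^{N'}=\|K_\nu\|=(\nu^+)^N$. So the second assertion follows from the first.

Suppose that neither world belongs to the other. We show by induction on $\gamma\geq\nu$ that they have the same cardinals $\gamma$, and that $e\cap\gamma=e'\cap\gamma$ and $K_\gamma=K'_\gamma$ at each of them. If this holds at $\gamma$, then by (C1) and (C2) the worlds have the same $\gamma^+$ and the same predicate below it. If $\gamma$ is a limit of common cardinals, then either it is a cardinal of both worlds or it is the height of both, since neither belongs to the other.

It remains to see that $K_\gamma=K'_\gamma$ for a common cardinal $\gamma>\nu$, given agreement below $\gamma$. Let $t$ be a proper initial segment of both. By the outer induction, $N$ and $N'$ use the same certificates for $t$, and so compute the same $b^t$ and $g^t$. By (C2) or (C3), the next block is the same on both sides. Hence one of $K_\gamma$, $K'_\gamma$ is an initial segment of the other.

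Suppose, say, that $K_\gamma$ is a proper initial segment of $K'_\gamma$. Then $K_\gamma$ has a certificate $(N'',\vec K'')\in N'$. Apply the outer induction hypothesis, above $\gamma$, to $N$ and $N''$. By $(**)$ we get $N=N''$ or $N\in N''$. Either way $N\in N'$, a contradiction.
\end{proof}

\emph{The conditions.} Strings in $M$ are defined as in a world. A condition $p\in\CC$ assigns to each cardinal $\nu$ a pair $(p_\nu,u^p_\nu)$, equal to $(\emptyset,\emptyset)$ for all but set many $\nu$, such that:
\begin{enumerate}
\item $p_\nu$ is a string at $\nu$.
\item $u^p_\nu$ is a set of at most $\nu$ \emph{promises}. A promise is either $(\emptyset,E\cap\nu^+)$ or a pair $(b^{p_{\nu^+}\res k},p_{\nu^+}(k))$ with $k<\lh p_{\nu^+}$.
\item The set $\{\nu:u^p_\nu\neq\emptyset\}$ is nonstationary in every inaccessible cardinal.
\item Let $\nu$ be a limit cardinal and $t=p_\nu$. For each $k<\lh t$ and all large successor cardinals $\delta<\nu$, the ordinal $g^{t\res k}(\delta)$ is covered by a block of $p_\delta$, and this block is $t(k)\cap\delta$. Also $\|p_\delta\|\leq g^t(\delta)$ for all large successor cardinals $\delta<\nu$.
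\end{enumerate}
A block \emph{respects} $(b,Y)$ if every triple $(i,b\cap i,y)$ in its content has $y=Y\cap i$. We put $p'\leq p$ if, for every $\nu$, the string $p'_\nu$ extends $p_\nu$, $u^{p'}_\nu\supseteq u^p_\nu$, and the new blocks of $p'_\nu$ respect all promises in $u_\nu^p$.

Given $p\res\nu$, at most one string $t$ satisfies (4). Indeed, the first half of (4) determines the blocks one by one, and the second half determines where $t$ stops.

A \emph{cut} is $\omega$ or a successor cardinal. The \emph{trace} of $p$ at a cut $\nu$ consists of the strings $p_\delta$ for $\delta<\nu$ and the sets $u^p_\delta$ for $\delta^+<\nu$. It is an element of $H(\nu)$. Two facts are immediate.
\begin{itemize}
\item[(F1)] If $p'\leq p$ and $\nu$ is a cut, then $p\res\nu\cup p'\res[\nu,\infty)$ is a condition extending $p$.
\item[(F2)] If $p$ and $p'$ have the same trace at $\nu$, and $p'$ extends $p$ on $[\nu,\infty)$, then they are compatible.
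\end{itemize}
For (F2), take the union of the two sets of promises at the predecessor of $\nu$.

\begin{lemma}\label{collapse}
Let $\theta$ be a limit cardinal and $p\in H\prec_{\Sigma_2}(L_\theta[E],\in,E)$. Let $\nu\subseteq H$ be a cardinal with $H\cap\Ord\neq\nu$. Let $\pi$ be the transitive collapse of $H$, and let $\gamma$ be the least ordinal of $H$ that is at least $\nu$. Then $\gamma$ is a cardinal, $\pi(\gamma)=\nu$ and $\pi(p_\gamma)=p_\nu$. If $\gamma\neq\nu$, then $u^p_\nu=\emptyset$.
\end{lemma}

\begin{proof}
If $\gamma=\nu$, then $\pi$ fixes $H\cap H(\nu^+)$. Otherwise $H\cap\gamma=\nu$, so $\gamma$ is neither singular nor a successor cardinal. Thus $\gamma$ is inaccessible and $\nu$ is a limit cardinal. Since $\nu$ lies in every club of $\gamma$ that belongs to $H$, (3) gives $u^p_\nu=\emptyset$. Also $\pi(p\res\gamma)=p\res\nu$. So $\pi(p_\gamma)$ is a string at $\nu$ that satisfies (4) with respect to $p\res\nu$, and it must be $p_\nu$.
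\end{proof}

\emph{The canonical step.} Let $\theta$ be a limit cardinal, $\fA=(L_\theta[E],\in,E)$, $z\in\fA$, and let $\nu_0<\theta$ be a cut. Write $h(\nu)=\Hull^{\fA}(\nu,z)$. Assume that $p\in h(\nu_0)$ and that $h(\nu)\cap\Ord\neq\nu$ for all cardinals $\nu\in[\nu_0,\theta)$.

For each $\nu$ with $u^p_\nu\neq\emptyset$, let $i\geq\|p_\nu\|$ be least such that the sets $b\cap i$, for $(b,Y)\in u_\nu^p$, are pairwise distinct. Put
\[
y(\nu)=\{(i,b\cap i,Y\cap i):(b,Y)\in u^p_\nu\}.
\]
Let $X\subseteq\theta$ be the theory of $\fA$ with constant $(z,y)$. Form $p^+$ from $p$ as follows, for each cardinal $\nu\in[\nu_0,\theta)$. Append the block $X\cap\nu$ to $p_\nu$. If $\nu\in h(\nu)$, also add the promise $(\emptyset,E\cap\nu^+)$ and the promises for all $k\in h(\nu)\cap\lh p_{\nu^+}$.

\begin{lemma}\label{step}
$p^+$ is a condition extending $p$. If $\nu\geq\nu_0$ and $u^p_\nu\ne\emptyset$, the new block at $\nu$ has content $y(\nu)$.
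\end{lemma}

\begin{proof}
Since $y$ is definable from $p$, the block $X\cap\nu$ describes the collapse of $h(\nu)$. If $u^p_\nu\neq\emptyset$, then $\nu\in h(\nu)$ by Lemma \ref{collapse}. So the content is $y(\nu)$, and the block respects $u^p_\nu$. For inaccessible $\gamma\leq\theta$ there is a club of $\nu<\gamma$ with $h(\nu)\cap\gamma=\nu$, which gives (3). Only (4) remains.

Let $\nu\in(\nu_0,\theta)$ be a limit cardinal and $t=p_\nu$. By Lemma \ref{collapse}, $t$ is a string in the collapse of $h(\nu)$. So $g^t$ is definable there from the image of $z$ and finitely many ordinals below $\nu$. By $(*)$ and (4), for large successor cardinals $\delta<\nu$ we have
\[
\|p_\delta\|\leq g^t(\delta)<w_\delta(X\cap\delta).
\]
Hence the new block at $\delta$ covers $g^t(\delta)$. The new weight is at most $g^t(\delta)+w_\delta(X\cap\delta)$, which is $g^{t^\frown\langle X\cap\nu\rangle}(\delta)$.

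At $\theta$ the string stays empty. For large successor cardinals $\delta<\theta$ we have $p_\delta=\emptyset$ and $z,y\in L_\delta[E]$, so $\|p^+_\delta\|=w_\delta(X\cap\delta)=g^\emptyset(\delta)$.
\end{proof}

\emph{Limit stages.} Fix $n\geq2$, a regular cardinal $\mu$, and a tuple $z$ that includes $\mu$. Let $\langle\theta_\xi\rangle$ enumerate the cardinals $\theta$ with $z\in L_\theta[E]\prec_{\Sigma_n}(M,E)$, and put $\fA_\xi=(L_{\theta_\xi}[E],\in,E)$. This class of cardinals is $\Pi_n$-definable from $z$, so it is computed correctly in every $\Sigma_n$-elementary submodel containing $z$. Let $\nu_\xi$ be the least cardinal greater than $\xi$. It is a cut.

The step from $\fA_{\xi+1}$, $z$ and $\nu_\xi$ is available for any $p$ that is definable in $\fA_{\xi+1}$ from $z$ and $\xi$. For if $h(\nu)\cap\Ord=\nu$, then $\theta_\xi\in h(\nu)=L_\nu[E]$, and $\nu$ would be a member of our class between $\theta_\xi$ and $\theta_{\xi+1}$.

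\begin{lemma}\label{limit}
Let $\eta\leq\mu$ be a limit ordinal and let $\langle p^\xi:\xi<\eta\rangle$ be conditions such that:
\begin{itemize}
\item[(i)] $p^\xi$ is definable in $\fA_{\xi+1}$ from $z$ and $\xi$;
\item[(ii)] $p^{\xi+1}\leq(p^\xi)^+$, the step being formed from $\fA_{\xi+1}$, $z$ and $\nu_\xi$, and $p^{\xi+1}\res\nu_\xi=p^\xi\res\nu_\xi$;
\item[(iii)] for limit $\xi$, $p^\xi$ is the coordinatewise union of the earlier conditions.
\end{itemize}
Then the coordinatewise union $p$ of the $p^\xi$ is a condition extending all of them.
\end{lemma}

\begin{proof}
Coordinate $\nu$ changes only at steps $\xi<\nu$. This gives the bounds on lengths and on the number of promises, and (3) follows by diagonal intersection. For cardinals $\nu<\eta$, the conditions $p$ and $p^\nu$ agree at and below $\nu$, so (1) and (4) hold there.

Fix a cardinal $\nu$ with $\eta\leq\nu<\theta_\eta$. We find a certificate for $p_\nu$. Let $H$ be the union of the hulls $H_\xi=\Hull^{\fA_{\xi+1}}(\nu,z)$, over those $\xi<\eta$ with $\theta_{\xi+1}>\nu$. These hulls increase, $H\prec_{\Sigma_n}\fA_\eta$, and $H$ contains every $p^\xi$ and every $\theta_\xi$ with $\xi<\eta$. Let $\pi:H\to N$ be the collapse. Then $N$ is a world. Each $\pi(\fA_{\xi+1})$ is definable in $N$ from $\pi(z)$ and $\xi$. So $\pi(z)$ is a generator, and each $\pi(p^\xi)$ is definable in $N$ from $\pi(z)$ and $\xi$.

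For cardinals $\gamma\in H$ with $\gamma\geq\nu$, put
\[
K_{\pi(\gamma)}=\bigcup_{\xi<\eta}\pi(p^\xi_\gamma).
\]
By Lemma \ref{collapse}, $K_\nu=p_\nu$. We check that $\vec K$ is a code. Fix such a $\gamma$. For all large $\xi$ we have $\gamma\in H_\xi$, and step $\xi$ acts at $\gamma$.

By $(*)$, the block added by this step is wider than any ordinal in $H_\xi\cap\gamma^+$. So the weights $\|p^\xi_\gamma\|$ are cofinal in $H\cap\gamma^+$, which gives (C1).

Consider the promise for $E\cap\gamma^+$, or the promise for some $k\in H\cap\lh p_{\gamma^+}^\xi$. Call it $(b,Y)$. It is made at some step, and all later blocks at $\gamma$ respect it. Each later step $\xi'$ adds a block whose content includes $(i,b\cap i,Y\cap i)$ for some $i\geq\|p^{\xi'}_\gamma\|$. These are statements about members of $H$, and applying $\pi$ gives (C2). Finally, (C3) is the image under $\pi$ of (4) for the $p^\xi$. Thus $(N,\vec K)$ is a certificate, and $p_\nu$ is a string.

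Suppose that this $\nu$ is a limit cardinal. The first half of (4) is inherited from the $p^\xi$. For the second half, let $z^*$ be the least generator of $N$. Let $\delta<\nu$ be a successor cardinal so large that $\pi(z)\in\Hull^N(\delta,z^*)$. Then $p_\delta$ is the union of the $p^\xi_\delta$ for $\xi<\min(\eta,\delta)$, and the weight of each of these belongs to $\Hull^N(\delta,z^*)$. By $(*)$, $\|p_\delta\|\leq g^{p_\nu}(\delta)$.

At $\theta_\eta$ the string is empty. For large successor cardinals $\delta<\theta_\eta$, every $p^\xi$ is definable in $\fA_\eta$ from ordinals below $\delta$. So $\|p_\delta\|\leq g^\emptyset(\delta)$, again by $(*)$. All coordinates above $\theta_\eta$ are trivial.
\end{proof}

\begin{lemma}\label{decode}
Let $(M,E)$ be an inner model of a model $V$ of ZFC. Let $\mathcal K$ be a filter on $\CC^M$, amenable to $V$, that meets every dense class definable in $(M,E)$. Put $K_\nu=\bigcup_{p\in\mathcal K}p_\nu$, and let $X\subseteq\omega_1^M$ code $K_\omega$. Then $M\subseteq L[X]$.
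\end{lemma}

\begin{proof}
Given $p$ and a finite set $a$ of ordinals, let $\gamma$ be a cardinal above the ranks of both. Apply the canonical step with $\theta=\gamma^{+\omega}$, $z=(p,a,\gamma)$ and cut $\omega$. At each cardinal $\nu\in a$, it raises the weight above $a\cap\nu^+$, makes the promise for $E\cap\nu^+$ and those for $k\in a\cap\lh p_{\nu^+}$, and adds a triple for each old promise. By density, $\langle K_\nu:\nu<\theta\rangle$ is a code for $L_\theta[E]$ above $\omega$ whenever $\theta$ is a limit cardinal of $M$.

Fix such a $\theta$, and let $G$ be generic over $V$ for collapsing $\theta$ to $\omega$. Consider the statement that some world of height $\theta$, whose predicate is empty below $\omega$, has a code above $\omega$ with first entry $K_\omega$. It is $\Sigma_1$ in parameters that are hereditarily countable in $L[X][G]$. By Shoenfield absoluteness it has a witness in $L[X][G]$. By Lemma \ref{unique} this witness is $L_\theta[E]$. So $L_\theta[E]\in L[X][G]\cap V=L[X]$.
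\end{proof}

\subsection{Killing the GCH by a cofinality preserving forcing}\label{forcing}

Return to $W$. In addition to $S$, fix a set $I$ of regular cardinals and cardinals $\lambda_\gamma$ for $\gamma\in I$. Put
\[
J=\{(\gamma,\zeta,i):\gamma\in I,\ \zeta<\lambda_\gamma,\ i<\gamma\}.
\]
We assume that $I\cap(\alpha+1)\subseteq\sigma_\alpha$ for all $\alpha\in S$, and that we are given an injection $f:J\to S$.

In $W[x]$ let $\QQ$ be the Easton product that adds $\lambda_\gamma$ Cohen subsets to each $\gamma\in I$. Its conditions are the partial functions $q:J\to2$ with $|q_{\leq\mu}|<\mu$ for all regular $\mu$. Here $q_{\leq\mu}$ and $q_{>\mu}$ are the parts of $q$ with $\gamma\leq\mu$ and $\gamma>\mu$.

Fix a name for a predicate $E$ with $E\cap\omega=\emptyset$ and $L_\nu[E]=H(\nu)^{W[x]}$ for all cardinals $\nu$. We take $E$ to code $E_0$ on the even ordinals and a set on the odd ordinals. Let $\CC$ be the coding forcing of $(W[x],E)$. Since $\PP_S$ is a set, the sufficiently large $\Sigma_n$-correct cardinals of $(W,E_0)$ and of $(W[x],E)$ are the same. Write $\ell(a)$ for the $a$-th element of $L[E]$.

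\begin{definition}
A condition in $\TT$ is a pair $(c,\tau)$ such that:
\begin{enumerate}
\item $c\in\PP_S$, and $\tau$ is a $\PP_S$-name forced by the trivial condition to be a pair $(q,p)\in\QQ\times\CC$;
\item for each $\alpha\in\dom s^c$, $c$ forces that $\tau$ \emph{opens} $\alpha$, meaning that $\alpha=f(j)$ for some $j$ with $q(j)=1$.
\end{enumerate}
We put $(c',\tau')\leq(c,\tau)$ if $c'\leq c$ and $c'\Vdash\tau'\leq\tau$.
\end{definition}

Thus $\TT$ is the part of the iteration $\PP_S*(\dot\QQ\times\dot\CC)$ in which a Prikry point may be chosen only where the Cohen generic permits it.

\begin{lemma}\label{amalgam}
Suppose that $(c_\xi,\tau)\in\TT$ has stem $s+(\alpha,\xi)$ for most $\xi<\alpha$, and let $c$ be as in Lemma \ref{prikry}$(a)$. Then $(c,\tau)\in\TT$, and the conditions $(c_\xi,\tau)$ are predense below it.
\end{lemma}

\begin{proof}
The $c_\xi$ are predense below $c$ in $\PP_S$. So $c$ forces that $\tau$ opens $\alpha$ and every member of $\dom s$. Hence any extension of $(c,\tau)$ can be extended to have $\alpha$ in its stem, and it then lies below some $(c_\xi,\tau)$.
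\end{proof}

An open class $D\subseteq\TT$ is \emph{saturated above $\mu$} if, whenever $\alpha>\mu$ and the conditions $(c_\xi,\tau)$ of Lemma \ref{amalgam} are in $D$, there is $c$ with stem $s$ and $(c,\tau)\in D$. A condition is \emph{settled at $\mu$} if $\mu$ is in the domain of its stem, or is in the domain of the stem of none of its extensions. Such conditions are dense.

Let $\mu$ be regular. In $W[x]$, a \emph{lower part} is a triple $(\nu,q_{\leq\mu},p\res\nu)$, where $\nu\leq\mu$ is a cut and $(q,p)\in\QQ\times\CC$. The number of lower parts is at most
\[
\rho_\mu=\bigl(\mu^+ + \sup\{\lambda_\gamma:\gamma\in I,\ \gamma\leq\mu\}\bigr)^\mu.
\]
Fix a name for an enumeration of them indexed by $\rho_\mu$. Let $\Lambda_\mu$ be the set of names in $N_{\rho_\mu^+}$ for ordinals below $\rho_\mu$. Then $|\Lambda_\mu|\leq\rho_\mu^+$, and $|\Lambda_\mu|\le\rho_\mu$ if every member of $S$ is above $\rho_\mu$.

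\begin{lemma}\label{reduce}
Let $\mu$ be regular and let $r\in\TT$ be settled at $\mu$. Let $\langle D_\xi:\xi<\mu\rangle$ be a definable sequence of classes of conditions below $r$, each open, dense below $r$ and saturated above $\mu$. Then there are $r^*\leq r$ and a sequence of sets $d_\xi\subseteq D_\xi$ of size at most $\mu$, each predense below $r^*$.

Moreover each $r'=(c',\tau')\in d_\xi$ has a \emph{signature} $(c'\res(\mu+1),\dot l)$, with $\dot l\in\Lambda_\mu$, such that for all $(c,\tau)\leq r^*$:
\begin{quote}
$(c,\tau)\leq r'$ if and only if $c\res(\mu+1)\leq c'\res(\mu+1)$ and $c$ forces that $\tau$ extends the $\dot l$-th lower part.
\end{quote}
\end{lemma}

\begin{proof}
Let $r=(c^0,\tau^0)$ have stem $s^0$. Call a stem $s\supseteq s^0$ \emph{low} if $\dom s\setminus\dom s^0\subseteq\mu$. There are at most $\mu$ low stems. Let $\dot\mu$ name $x_\mu$ if $\mu\in S\setminus\dom s^0$, and $\mu$ otherwise. In either case $\dot\mu$ names a regular cardinal, and $|q_{\leq\mu}|<\dot\mu$ for all $q\in\QQ$. In the first case this uses $I\cap(\mu+1)\subseteq\sigma_\mu$.

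A \emph{task} is a tuple $(\xi,s,\dot b,\dot a)$ where $\xi<\mu$, $s$ is low, $\dot b\in N_\mu$, and $\dot a\in N_\nu$ for some cut $\nu\leq\mu$. Assign a task to each $\zeta<\mu$ so that:
\begin{itemize}
\item[$(\dagger)$] for all $\xi$, $s$, $\dot b$ and $\zeta_0<\mu$ there is a cut $\nu\le\mu$ such that, for every $\dot a\in N_\nu$, the task $(\xi,s,\dot b,\dot a)$ is assigned to some $\zeta>\zeta_0$ with $\nu_\zeta=\nu$.
\end{itemize}
This is possible because $|N_\nu|\leq\nu$ and there are $\nu$ ordinals $\zeta$ with $\nu_\zeta=\nu$. If $\mu$ is a cut, always use $\nu=\mu$. If $\mu$ is inaccessible, devote cofinally many cuts to each triple $(\xi,s,\dot b)$.

Let $z_0\in W$ be a tuple of large rank that lists all the set parameters fixed so far, and let $z=(z_0,x)$. For a large $n$, specified below, we have the cardinals $\theta_\zeta$ of Lemma \ref{limit}. They do not depend on $x$.

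\medskip
\emph{The construction.} Working in $W$, we define names $\tau^\zeta=(\dot q^\zeta,\dot p^\zeta)$ for $\zeta\leq\mu$, which the trivial condition forces to be descending. We take unions at limits. We also define names $\dot v_\zeta$ for sequences of elements of $J$ of length less than $\dot\mu$. A function $b$ from pairs of ordinals into $2$ \emph{describes} the assignment $v_{\zeta'}(i)\mapsto b(\zeta',i)$.

At step $\zeta$, let $(\xi,s,\dot b,\dot a)$ be the task and $\nu=\nu_\zeta$. Let $\hat\tau$ name $(q^\zeta,(p^\zeta)^+)$, the step being formed from $\fA_{\zeta+1}$, $z$ and $\nu$. Call a stem $t\supseteq s$ \emph{successful} if there is $(c',\tau')\in D_\xi$ with stem $t$ such that, writing $\tau'=(q',p')$, $c'$ forces:
\begin{itemize}
\item $\tau'\leq\hat\tau$;
\item the trace of $p'$ at $\nu$ is $\ell(\dot a)$;
\item $q'$ extends the assignment that $\ell(\dot b)$ describes in terms of $\langle v_{\zeta'}:\zeta'<\zeta\rangle$.
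\end{itemize}

The successful stems are closed above $\mu$. For suppose $\alpha>\mu$ and that $t+(\alpha,\beta)$ has a witness $(c_\beta,\tau_\beta)$ for most $\beta<\alpha$. Let $\tau'$ be the mixed name $\tau_{\dot x_\alpha}$. Each $(c_\beta,\tau')$ is then a witness as well. Saturation and Lemma \ref{prikry}$(a)$ give a witness with stem $t$.

If $s$ is not successful, let $\tau^{\zeta+1}=\hat\tau$ and let $\dot v_\zeta$ be empty. Use Lemma \ref{prikry}$(b)$ to choose a condition $c^{(\zeta)}$ with stem $s$ that excludes all successful stems obtained by adding coordinates above $\mu$.

If $s$ is successful, choose a witness $r_\zeta=(c^{(\zeta)},\tau')$. By Lemma \ref{prikry}$(d)$ we may assume that $c^{(\zeta)}$ forces $(\nu,q'_{\leq\mu},p'\res\nu)$ to be the $\dot l$-th lower part, for some $\dot l\in\Lambda_\mu$. Let $\dot v_\zeta$ enumerate $\dom q'_{\leq\mu}$. Let $\tau^{\zeta+1}$ name
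\[
\bigl(q^\zeta\cup q'_{>\mu},\ \ p^\zeta\res\nu\cup p'\res[\nu,\infty)\bigr)
\]
if $\tau'\leq\hat\tau$ holds, and name $\hat\tau$ if it fails. This is a condition by (F1).

All choices are the least ones in the wellordering of $L[E_0]$. With $\theta_{\zeta+1}$ as a parameter, a step has a fixed logical complexity, which depends only on the definition of the $D_\xi$. Take $n$ so large that steps are absolute to $\Sigma_n$-correct levels, and that these levels are closed under them. By induction, the construction up to $\tau^\zeta$ is then definable in $L_{\theta_{\zeta+1}}[E_0]$ from $z_0$ and $\zeta$. So in every extension $W[x]$, the conditions $p^\zeta$ satisfy the hypotheses of Lemma \ref{limit}, and their unions are conditions. The unions of the $q^\zeta$ are conditions because only their parts above $\mu$ grow.

Obtain $c^*$ from $c^0$ by intersecting its sets above $\mu$ with those of all the $c^{(\zeta)}$. Put $r^*=(c^*,\tau^\mu)$. Let $d_\xi$ consist of the witnesses $r_\zeta$ chosen for tasks with first entry $\xi$. Above $\mu$, $c^*$ extends $c^{(\zeta)}$. Also $c^{(\zeta)}$ forces that $\tau^\mu$ extends $q'_{>\mu}$ and $p'\res[\nu_\zeta,\infty)$. This gives the assertion about signatures.

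\medskip
\emph{Predensity.} Let $(c,\tau)\leq r^*$ be in $D_\xi$, with stem $t$, and write $\tau=(q,p)$. Let $s$ be the low stem $s^0\cup t\res\mu$. As $r$ is settled at $\mu$, the coordinates of $t\setminus s$ are above $\mu$.

Let $\dot Z$ name the union of the ranges of the $v_\zeta$ for $\zeta<\dot\mu$. The restriction of $q_{\leq\mu}$ to $Z$ is described by an element of $H(\dot\mu)$. By Lemma \ref{prikry}$(d)$ we may assume, passing to a direct extension, that $c$ forces this element to be $\ell(\dot b)$ with $\dot b\in N_\mu$. The name $\dot b$ is bounded below $\mu$, so the description mentions only steps below some $\zeta_0<\mu$.

Take $\nu$ as in $(\dagger)$. After another direct extension, $c$ forces the trace of $p$ at $\nu$ to be $\ell(\dot a)$ with $\dot a\in N_\nu$. Let $\zeta>\zeta_0$ be a step with $\nu_\zeta=\nu$ and task $(\xi,s,\dot b,\dot a)$. Then $(c,\tau)$ shows that $t$ was successful at step $\zeta$. The new values of $t$ above $\mu$ come from the sets of $c^{(\zeta)}$. So $s$ was successful too, and $r_\zeta=(c^{(\zeta)},(q',p'))$ is defined.

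Let $c''$ be a common extension of $c$ and $c^{(\zeta)}$ with stem $t$ that forces $\zeta<\dot\mu$. It forces that $q'_{\leq\mu}$ has domain contained in $Z$ and extends $q_{\leq\mu}\res Z$, and that $q\supseteq q'_{>\mu}$. So it forces $q$ and $q'$ to be compatible. By (F2) it also forces $p$ and $p'$ to be compatible. If $\tau''$ names a common extension, then $(c'',\tau'')$ is a condition of $\TT$ below both $(c,\tau)$ and $r_\zeta$.
\end{proof}

\begin{lemma}\label{preserve}
Let $\Gamma$ be $\TT$-generic over $W$.

$(a)$ $W[\Gamma]$ satisfies ZFC, with $E_0$ and $\Gamma$ as predicates, and has the cofinalities of $W$.

$(b)$ For regular $\mu$, $2^\mu\leq\rho_\mu^+$ in $W[\Gamma]$. If every member of $S$ is above $\rho_\mu$, then $2^\mu\leq\rho_\mu$.
\end{lemma}

\begin{proof}
Let $\langle D_\xi:\xi<\mu\rangle$ be a definable sequence of dense classes, with $\mu$ regular, and let $r$ be settled at $\mu$. The class of $r'\leq r$ below which some subset of $D_\xi$ is predense is open and dense below $r$. It is saturated above $\mu$ by Lemma \ref{amalgam}. Lemma \ref{reduce} therefore gives subsets of the $D_\xi$ that are predense below a single extension of $r$. That is, $\TT$ is pretame. Hence the forcing theorem holds, and $W[\Gamma]$ satisfies all the axioms except possibly Power Set \cite[Section 2.2]{Fr}.

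Let $\mu<\theta$ be regular. Suppose that $r$ is settled at both and forces $\dot F:\mu\to\theta$. Let $D_\xi$ consist of the $r'\leq r$ that force some bound below $\theta$ on $\dot F(\xi)$. This class is saturated above $\mu$ by Lemma \ref{amalgam}. For $\alpha<\theta$ take the supremum of the bounds, and for $\alpha>\theta$ note that the bound is constant for most values. The case $\alpha=\theta$ cannot occur, since $r$ is settled at $\theta$. By Lemma \ref{reduce} some $r^*\leq r$ bounds the range of $\dot F$. So cofinalities are preserved.

Finally let $\dot a$ name a subset of $\mu$. The class of conditions deciding $\xi\in\dot a$ is saturated, again by Lemma \ref{amalgam}. So by density we find $r^*\in\Gamma$ and sets $d_\xi$ for these classes as in Lemma \ref{reduce}. Let $\psi\in W$ be the set of triples $(\xi,\bar c,\dot l)$ such that $(\bar c,\dot l)$ is the signature of a member of $d_\xi$ that forces $\xi\in\dot a$. Then $\xi\in a$ if and only if there are $(\xi,\bar c,\dot l)\in\psi$ and $(c,\tau)\in\Gamma$ such that $c\res(\mu+1)\leq\bar c$ and $c$ forces $\tau$ to extend the $\dot l$-th lower part.

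Thus $a$ is defined uniformly from $\psi$ and $\Gamma$. Now $|\psi|\leq\mu$ and $|\PP_{S\cap(\mu+1)}|\leq\mu^+$, so $W$ has at most $(\mu^++|\Lambda_\mu|)^\mu$ possibilities for $\psi$. Replacement gives both Power Set and $(b)$.
\end{proof}

\subsection{Recovering the choices from a real}

Let $\Gamma$ be $\TT$-generic and $V=W[\Gamma]$. Let $B$ be the set of $\alpha\in S$ that occur in the stem of a condition in $\Gamma$.

Say that a sentence of the forcing language of $\PP_S$ is \emph{$\Gamma$-true} if it is forced by $c$ for some $(c,\tau)\in\Gamma$. Direct extensions of $c$ are always allowed in $\TT$. So by Lemma \ref{prikry}$(c)$ and density, every sentence or its negation is $\Gamma$-true. Let $(M,E^M)$ be the structure of $\PP_S$-names modulo $\Gamma$-true equality. By mixing, \L o\'s's theorem holds for it. Let $[\sigma]$ be the class of a name $\sigma$, and put $j(a)=[\check a]$.

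This is a Boolean ultrapower, in the sense of \cite{HS}, by a filter that is generic at the coordinates in $B$ and follows the measures at the others. The link between Prikry sequences and ultrapowers goes back to Bukovsk\'y \cite{Bu} and Dehornoy \cite{De}.

\begin{lemma}
$M$ is wellfounded and set-like.
\end{lemma}

\begin{proof}
The members of $[\sigma]$ are represented by a set of names, so $M$ is set-like. For a stem $s$, order the names for ordinals by $s\Vdash^*\sigma'<\sigma$. This relation is wellfounded, because countably many conditions with stem $s$ have a common extension. Let $|\sigma|_s$ be the rank of $\sigma$.

We claim that for $\alpha\in S\setminus\dom s$, we have $|\sigma|_{s+(\alpha,\xi)}\leq|\sigma|_s$ for most $\xi$. Use induction on $\beta=|\sigma|_s$. If the claim fails, then for most $\xi$ we can choose $\sigma_\xi$ that lies below $\sigma$ and has rank $\beta$ with respect to $s+(\alpha,\xi)$. Let $\sigma'$ be the mixed name $\sigma_{\dot x_\alpha}$. By Lemma \ref{prikry}$(a)$, $|\sigma'|_s<\beta$. But $\sigma'$ has rank $\beta$ with respect to most $s+(\alpha,\xi)$, contrary to the induction hypothesis.

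So for each $\beta$ the set $\{t:|\sigma|_t>\beta\}$ is closed above $0$. By Lemma \ref{prikry}$(b)$, every condition has a direct extension $c$ such that $|\sigma|_t\leq|\sigma|_{s^c}$ for all stems $t$ of extensions of $c$. Call such a $c$ \emph{good for $\sigma$}. Let $\rk(\sigma)$ be the least value of $|\sigma|_{s^c}$ with $(c,\tau)\in\Gamma$ and $c$ good for $\sigma$.

Suppose $[\sigma']<[\sigma]$, and let $c$ attain $\rk(\sigma)$. By density there is $(c',\tau')\in\Gamma$ such that $c'\leq c$, $c'\Vdash\sigma'<\sigma$ and $c'$ is good for $\sigma'$. Then
\[
\rk(\sigma')\leq|\sigma'|_{s^{c'}}<|\sigma|_{s^{c'}}\leq\rk(\sigma).\qedhere
\]
\end{proof}

We identify $M$ with its transitive collapse, an inner model of $V$.

\begin{lemma}\label{pattern}
$(a)$ $B=S\cap j(S)$.

$(b)$ For $\gamma\in I$, the sets $a_{\gamma,\zeta}=\{i<\gamma:f(\gamma,\zeta,i)\in B\}$, $\zeta<\lambda_\gamma$, are pairwise distinct.
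\end{lemma}

\begin{proof}
$(a)$ Let $\alpha\in S$ and $\delta<\alpha$. Choose a successor cardinal $\mu$ with $\delta<\mu<\alpha$. By Lemma \ref{prikry}$(d)$ and density, every ordinal below $j(\delta)$ is represented in $N_\mu$. Since $\alpha$ is a cardinal of $V$, it follows that $j(\delta)<\alpha$.

If $\alpha\in B$, the same lemma shows that every ordinal below $j(\alpha)$ is below some $j(\delta)$ with $\delta<\alpha$. So $\alpha=j(\alpha)\in j(S)$. If $\alpha\notin B$, then $j(\delta)<[\dot x_\alpha]<j(\alpha)$ for all $\delta<\alpha$. So $j(\sigma_\alpha)<\alpha<j(\alpha)$, and $j(S)$ has no element in this interval.

$(b)$ Let $\zeta\neq\zeta'$ and $(c,(q,p))\in\TT$. Since $\gamma\notin S$, Lemma \ref{prikry}$(d)$ gives $i<\gamma$ and a direct extension of $c$ forcing that $q$ is undefined at $(\gamma,\zeta,i)$ and $(\gamma,\zeta',i)$. Give these the values $1$ and $0$, and add $f(\gamma,\zeta,i)$ to the stem. The resulting condition forces $i\in a_{\gamma,\zeta}\setminus a_{\gamma,\zeta'}$.
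\end{proof}

\begin{theorem}\label{tech}
With the data of Section \ref{forcing}, there is a class generic extension $V[R]$ of $W$, with $R$ a real, such that:

$(a)$ $V[R]$ satisfies ZFC, has the cofinalities of $W$, and obeys the bounds of Lemma \ref{preserve}$(b)$,

$(b)$ $M\subseteq L[X]$ for some $X\subseteq\omega_1$ in $L_{\omega_2}[E_0,R]$,

$(c)$ $W[R]$ has the cofinalities of $W$ and satisfies $2^\gamma\geq\lambda_\gamma$ for all $\gamma\in I$.
\end{theorem}

\begin{proof}
The classes $[p]$, for $(c,(q,p))\in\Gamma$, generate a filter $\mathcal K$ on $\CC^M$. If $D$ is a dense class of $\CC$ defined in $W[x]$ from a named parameter, then the conditions of $\TT$ whose $\CC$-part is forced into $D$ are dense. So $\mathcal K$ meets all dense classes definable in $M$. By Lemma \ref{decode}, $M\subseteq L[X]$ for some $X\subseteq\omega_1$ in $V$.

Code $X$ into a real $R$ by almost disjoint forcing \cite{JS}, using a family of $\omega_1$ almost disjoint sets from $W$. This forcing is c.c.c.\ and has size $\omega_1$, so $(a)$ and $(b)$ hold. The model $W[R]$ lies between $W$ and $V[R]$ and so has the same cofinalities. It contains $S$, $f$ and $j(S)$. By Lemma \ref{pattern} it contains $B$ and the sets $a_{\gamma,\zeta}$.
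\end{proof}

\subsection{Proof of Theorem \ref{main}}

Take $\lambda$ measurable cardinals, and let $S$ consist of those at successor positions in their increasing enumeration. Then $|S|=\lambda$, and $\sigma_\alpha=(\sup(\omega\cup(S\cap\alpha)))^+$ is below $\alpha$ for each $\alpha\in S$. Let $I=\{\omega\}$ and $\lambda_\omega=\lambda$. Then $|J|=\lambda$, so there is an injection $f:J\to S$. Now apply Theorem \ref{tech}. \qed

\section{Proof of Theorem \ref{global}}

Let $S$ be the set of measurable cardinals below $\kappa$ that are not limits of measurable cardinals. For $\alpha\in S$ put $\bar\alpha=\sup(\omega\cup(S\cap\alpha))$ and $\sigma_\alpha=\bar\alpha^{++}$. For $\gamma<\kappa$ let $\alpha(\gamma)=\min(S\setminus\gamma)$. Define
\[
I=\{\gamma<\kappa:\gamma\text{ is regular and }\gamma<\sigma_{\alpha(\gamma)}\}.
\]
Then $I\cap(\alpha+1)\subseteq\sigma_\alpha$ for all $\alpha\in S$. For $\gamma\in I$, let $\lambda_\gamma<\kappa$ be a cardinal above all values of $F$ on $\alpha(\gamma)+1$. Both $J$ and $S$ have size $\kappa$, so there is an injection $f:J\to S$. Let $V[R]$ be given by Theorem \ref{tech}.

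We have $\rho_\mu^+<\kappa$ for all regular $\mu<\kappa$, so $\kappa$ is inaccessible in $V[R]$. Therefore $W_\kappa[R]=L_\kappa[E_0,R]$ is a model of ZFC with the cofinalities of $W_\kappa$. It contains $X$.

For $\theta<\kappa$, the set $j(S)\cap\theta$ is in $L[X]$, and by condensation it is in $L_\kappa[X]$. So $B\cap\theta\in W_\kappa[R]$. For a fixed $\gamma\in I$, the values $f(\gamma,\zeta,i)$ are bounded in $\kappa$. Hence $\langle a_{\gamma,\zeta}:\zeta<\lambda_\gamma\rangle\in W_\kappa[R]$, and $2^\gamma\geq\lambda_\gamma$ holds there.

Finally let $\gamma<\kappa$ be any regular cardinal and $\alpha=\alpha(\gamma)$. If $\gamma\in I$, put $\gamma'=\gamma$. Otherwise put $\gamma'=\bar\alpha^+$. In both cases $\gamma'\in I$, $\gamma'\leq\gamma$ and $\alpha(\gamma')=\alpha$. So $2^\gamma\geq\lambda_{\gamma'}\geq F(\gamma)$ in $W_\kappa[R]$. \qed

\section{A few more results}

On an initial segment of the cardinals, the continuum function of $W[R]$ can be prescribed exactly.

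\begin{theorem}
Let $W$ be a countable transitive model of $\mathrm{ZFC}+\mathrm{GCH}$. In $W$, let $F$ be a nondecreasing cardinal valued function on the regular cardinals below some $\theta$, with $\cf F(\gamma)>\gamma$. Let $\lambda\geq\theta$ be a cardinal bounding the values of $F$, and suppose that there are $\lambda$ measurable cardinals above $\lambda$. Then there is a real $R$ such that $W[R]$ has the cofinalities of $W$ and satisfies $2^\gamma=F(\gamma)$ for all regular $\gamma<\theta$.
\end{theorem}

\begin{proof}
Choose $S$ above $\lambda$ as in the proof of Theorem \ref{main}, with all $\sigma_\alpha>\lambda$. Take $I=\dom F$ and $\lambda_\gamma=F(\gamma)$. For $\gamma\in I$ we have $\rho_\gamma=F(\gamma)<\min S$. Theorem \ref{tech} gives both inequalities.
\end{proof}

Lemma 4.1 of \cite{FG} says that for any real $R$ in a model $V$ there are reals $a$ and $b$, each Cohen generic over $V$, such that $V[a,b]$ has the cardinals of $V$ and $R\in L[a,b]$. Applying it over $W[R]$ gives the following.

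\begin{theorem}
Let $W$ and $\lambda$ be as in Theorem \ref{main}. Then there are reals $a$ and $b$, each Cohen generic over $W$, such that:

$(a)$ $W$, $W[a]$, $W[b]$ and $W[a,b]$ have the same cardinals,

$(b)$ $W[a]$ and $W[b]$ satisfy GCH, while $2^{\aleph_0}\geq\lambda$ in $W[a,b]$.
\end{theorem}

The same argument applies to Theorem \ref{global}. Lastly, the case $S=I=\emptyset$ of our construction gives the proof of Jensen's theorem mentioned in the introduction.

\begin{theorem}[Jensen]
Let $(W,A)$ be a countable transitive model of $\mathrm{ZFC}+\mathrm{GCH}$, with $A\subseteq\Ord$. Then some cofinality preserving class generic extension contains a real $R$ such that $W\subseteq L[R]$ and $A$ is definable in $L[R]$ from $R$.
\end{theorem}

\begin{proof}
Let $E_0$ code $A$, and take $S=I=\emptyset$ and $E=E_0$. Then $\TT$ is equivalent to $\CC$ and $M=W$. Only the final almost disjoint coding has to be changed.

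The reals $b^{K_\omega\res k}$ are distinct. So the sets of finite initial segments of the reals $b^{K_\omega\res k}\oplus\{i\}$ form an almost disjoint family. Use the member with index $(k,i)$ to code into $R$ whether $i\in K_\omega(k)$. By Lemma \ref{unique} and the absoluteness argument of Lemma \ref{decode}, the model $L[R]$ computes $b^{K_\omega\res k}$ uniformly from $K_\omega\res k$. By recursion, $K_\omega\in L[R]$, and so $W\subseteq L[R]$.

For each limit cardinal $\theta$, the structure $L_\theta[E_0]$ is the unique world of height $\theta$, with predicate empty below $\omega$, that has a code with first entry $K_\omega$. This defines $E_0$, and hence $A$, in $L[R]$.
\end{proof}

\end{document}
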